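\documentclass[preprint,prd,noshowpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{How much does a Dirac string break rotational symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The field angular momentum of the Dirac string has been used to argue that Dirac monopoles are not viable. We show that the operator behind this argument is not conserved. We replace it by a gauge invariant measure of broken rotational symmetry, $0\le\Delta\le1$. For a spinless charge we prove $\Delta\ge|\sin 2\pi qg|/100$ {\it whatever} happens inside the string, so approximate symmetry forces approximate quantization. When $qg$ is quantized, a string of radius $\epsilon$ gives $\Delta\sim1/[2\ln(1/\epsilon)]$, independently of its field profile. We obtain the crossover between these regimes and the resulting splitting of angular momentum multiplets. For a spin one-half charge with gyromagnetic ratio two the outcome is reversed. As the string shrinks, $\Delta\to1$ even for quantized $qg$, and the lowest partial wave is absorbed without reflection.
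\end{abstract}

\maketitle

\section{Dirac string and its core}

A single magnetic charge $g$ would require every electric charge $q$ to make $2qg$ an integer \cite{dirac}, in units $\hbar=c=1$. This remains a principal motivation for the searches reviewed in \cite{mavromatos}. One route to the condition passes through the angular momentum stored in the fields \cite{saha}. Dunia, Hung and Singleton \cite{dhs} added the contribution of the Dirac string to this angular momentum. They concluded in their preprint that only 't Hooft-Polyakov monopoles \cite{thooft} are consistent. Subsequent work has found that the string carries field momentum and hidden momentum \cite{gs,ruz}, and has calculated its divergent self-force \cite{rojo}. These later calculations are classical. They do not say whether, or by how much, the quantum dynamics of the charge loses its rotational symmetry.

The two standard monopole potentials are
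\begin{equation}
\label{A}
{\bf A}_\pm=\frac{g}{\rho}(\pm1-\cos\theta)\,\hat{\boldsymbol\varphi}~,\qquad \rho=r\sin\theta~.
\end{equation}
We write ${\bf A}={\bf A}_+$, $\mu=qg\neq0$ and ${\bf\Pi}={\bf p}-q{\bf A}$. The string $S$ is the negative $z$-axis together with the origin. We denote the distance to $S$ by $d({\bf x})$ and the tube $d\le s$ by $T_s$. The charge has mass $1/2$, and lengths are measured in units of a fixed probe length. The regularization used in \cite{dhs,gs,heras} is
\begin{equation}
\label{Areg}
{\bf A}^{reg}=\frac{g\,\Theta(\rho-\epsilon)}{\rho}\left(1-\frac{z}{\sqrt{r^2+\epsilon^2}}\right)\hat{\boldsymbol\varphi}~.
\end{equation}
We allow much more general cores. A {\it string Hamiltonian of radius $\epsilon\ge0$} will mean any self-adjoint operator on $L^2(\mathbb R^3)$ which acts as ${\bf\Pi}^2$ on the smooth functions compactly supported outside $T_\epsilon$. Thus no Dirac veto is imposed.

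When $2\mu$ is an integer $N$ there is also the Wu-Yang Hamiltonian $H_N$ \cite{wuyang}. In our gauge its smooth sections are the functions $\psi$, smooth off $S$, for which $e^{-iN\varphi}\psi$ is smooth across $S$. We define $H_N$ by closing its quadratic form on the sections compactly supported away from the origin. A line has zero capacity, so a logarithmic cutoff shows that functions supported away from $S$ give the same closure. The operator $H_N$ commutes with the rotations $U_R$ generated by
\begin{equation}
\label{J}
{\bf J}={\bf x}\times{\bf\Pi}-\mu\,\hat{\bf r}~.
\end{equation}

Hurst \cite{hurst} obtained the Dirac condition by requiring the algebra of \eqref{J} to integrate to a representation of the rotation group (see also \cite{lwp}). Tyutin \cite{tyutin} showed that a quantized string of zero radius does not scatter a spinless charge if one selects the least singular boundary condition. He also found corrections of order $1/\ln\epsilon$ for an infinite axisymmetric solenoid. Resolvent convergence in that planar setting was studied by Tamura \cite{tamura}. Here we assume neither a group representation nor a boundary condition, and we allow the symmetry to be only approximate. We then treat the three-dimensional problem with a thick string, for cores with no symmetry and for flux which need not be exactly quantized. Finally we include spin.

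\section{Field angular momentum of the string}

We first examine the operator proposed in \cite{dhs}. For the potential ${\bf A}_+$ the string term found there is ${\bf L}^{string}=\mu\tan(\theta/2)\hat{\boldsymbol\rho}$, and the point split total angular momentum is
\begin{equation}
J^i_{(PS)}=\epsilon^{ijk}x^j\Pi^k-q\,\epsilon^{ijk}x^jx^m\partial^kA^m~.
\end{equation}
Differentiating ${\bf x}\cdot{\bf A}=0$ gives $x^m\partial^kA^m=-A^k$. Therefore
\begin{equation}
\label{canonical}
{\bf J}_{(PS)}={\bf J}+{\bf L}^{string}+\mu\hat{\bf z}={\bf x}\times{\bf p}~.
\end{equation}
This is an instance of the known relation between canonical angular momentum and the field angular momentum including the return flux \cite{lp}. It explains why ${\bf J}_{(PS)}$ closes the algebra for every real $\mu$.

Reference \cite{dhs} expected ${\bf J}_{(PS)}$ to commute with the Hamiltonian and left the common eigenfunctions as an open problem. Away from the string, where point splitting has no effect, one has
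\begin{equation}
\label{Hexp}
{\bf\Pi}^2={\bf p}^2+\frac1{r^2}\left[\frac{2\mu(\mu-L_z)}{1+\cos\theta}-\mu^2\right]~,\qquad L_z=-i\partial_\varphi~.
\end{equation}
A joint eigenfunction of ${\bf J}_{(PS)}^2$ and $J^z_{(PS)}$ has the form $F(r)Y_{lm}$. The operator \eqref{Hexp} maps it to a radial multiple of $Y_{lm}$ only if $m=\mu$. Hence common eigenfunctions exist for at most one value of $m$, and there are none for the minimal monopole, $|\mu|=1/2$. In particular ${\bf J}_{(PS)}$ is {\it not conserved}. Its gauge variance therefore cannot decide whether the system is rotationally symmetric.

\section{Rotations and the quantization condition}

We now formulate a test which needs no formula for the angular momentum. Say that a unitary $U$ {\it implements} a rotation $R$ if $U^{-1}{\bf x}U=R{\bf x}$. Let $(\hat R\psi)({\bf x})=\psi(R^{-1}{\bf x})$. Then $U\hat R^{-1}$ commutes with ${\bf x}$, so $U=u({\bf x})\hat R$ with $u$ a measurable phase. This includes every singular gauge transformation. Fix any $R$ with $RS\ne S$. For $H\ge0$ define
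\begin{equation}
\label{Delta}
\Delta=\inf_U\|UGU^{-1}-G\|~,\qquad G=(H+1)^{-1}~,
\end{equation}
where the infimum is over all $U$ implementing $R$. This number is gauge invariant and lies between $0$ and $1$. If $R$ reverses the $z$-axis, it measures the difference between the ${\bf A}_+$ and ${\bf A}_-$ theories which no gauge transformation can remove.

The two results of this section are as follows. First, {\it if $H$ is a string Hamiltonian of zero radius and a single $U$ implementing $R$ commutes with it, then $2\mu$ is an integer, $H$ acts as ${\bf\Pi}^2$ on all smooth sections compactly supported away from the origin, and any conserved angular momentum equals \eqref{J}.} Second, {\it every nonnegative string Hamiltonian of radius $\epsilon\le1$ satisfies}
\begin{equation}
\label{stability}
\Delta\ \ge\ \frac{|\sin 2\pi qg|}{100}~.
\end{equation}

Both follow from one identity. Let primes denote the rotated objects, so that $H'=\hat RH\hat R^{-1}$, and put $\Delta_u=\|Gu-uG'\|$. Take $\psi$ and $\Phi$ in the Sobolev space $W^{2,2}$, compactly supported outside $RT_\epsilon$ and $T_\epsilon$ respectively. They lie in the domains of $H'$ and $H$. Set
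\begin{equation}
B(\psi,\Phi)=\langle u{\bf\Pi}'^2\psi,\Phi\rangle-\langle u\psi,{\bf\Pi}^2\Phi\rangle~.
\end{equation}
Since $({\bf\Pi}+{\bf k})^2-({\bf\Pi}-{\bf k})^2=4{\bf k}\cdot{\bf\Pi}$, we have
\begin{equation}
\label{boost}
\sum_\pm\pm B(e^{\pm i{\bf k}\cdot{\bf x}}\psi,e^{\pm i{\bf k}\cdot{\bf x}}\Phi)
=4{\bf k}\cdot\big[\langle u{\bf\Pi}'\psi,\Phi\rangle-\langle u\psi,{\bf\Pi}\Phi\rangle\big]~.
\end{equation}

Suppose that $\epsilon=0$ and that $U$ commutes with $H$. Then $B=0$. Take $\Phi$ supported away from both strings, and $\psi=1$ near its support. Equation \eqref{boost} becomes
\begin{equation}
\label{parallel}
\nabla u=iq({\bf A}-{\bf A}')u
\end{equation}
in the sense of distributions. Thus $u$ is smooth on the connected complement of the two strings, and it is unique up to a constant. The circulation of $q({\bf A}-{\bf A}')$ around $S$ is $4\pi\mu$, so $2\mu$ is an integer. By uniqueness, $U$ is a constant multiple of $U_R$. Applying $U$ shows that $H$ also acts as ${\bf\Pi}^2$ on the sections supported away from $RS$. Since $S\cap RS=\{0\}$, a partition of unity extends this to all sections compactly supported away from the origin.

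A conserved angular momentum generates a representation of $SU(2)$ which implements rotations and commutes with $H$. Equation \eqref{parallel} holds for each of its elements. The representation therefore differs from $U_R$ by a character of $SU(2)$, which must be trivial. This proves the first result. No conserved angular momentum contains ${\bf L}^{string}$, whatever boundary condition is chosen.

For the second result we use $B(\psi,\Phi)=\langle(Gu-uG')(H'+1)\psi,(H+1)\Phi\rangle$, which gives
\begin{equation}
\label{Bbound}
|B(\psi,\Phi)|\le\Delta_u\,\|(H'+1)\psi\|\,\|(H+1)\Phi\|~.
\end{equation}
We will carry a wave packet around the string far from the monopole. Let ${\cal B}$ be the ball of radius $\kappa\ell$ about ${\bf c}=-\ell\hat{\bf z}$. Here $\kappa<1/2$ is fixed so that ${\cal B}$ misses $RT_\epsilon$ for large $\ell$. In ${\cal B}$ the potentials ${\bf A}'$ and ${\bf A}_-$ are smooth and have the same curl. After absorbing a phase into $u$ we have there
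\begin{equation}
\label{far}
{\bf A}'={\bf A}_-=O(1/\ell)~,\qquad\nabla\cdot{\bf A}_-=0~,\qquad q{\bf A}=q{\bf A}_-+2\mu\nabla\varphi~.
\end{equation}
Let $\zeta$ be a smooth cutoff, equal to $1$ within $\kappa\ell/4$ of ${\bf c}$ and to $0$ beyond $\kappa\ell/2$, with derivatives $O(1/\ell)$.

Let $\Phi_0$ be the normalized function proportional to $(1-r^2/36)^2$ for $r<6$ and zero elsewhere. Direct integration gives
\begin{equation}
{\cal N}^2\equiv\|(1-\nabla^2)\Phi_0\|^2=1+\frac{22}{6^2}+\frac{495}{2\cdot6^4}<1.81~.
\end{equation}
Let ${\bf y}$ run around the horizontal circle of radius $8$ centered at ${\bf c}$, starting at ${\bf y}_0$. Put $\Phi_{\bf y}=e^{2i\mu\varphi}\Phi_0({\bf x}-{\bf y})$, continuing the branch of $\varphi$ along the circle. These packets avoid $T_1$, and they return multiplied by $e^{4\pi i\mu}$.

Next put $f=(H+1)\Phi_{{\bf y}_0}$ and $\psi=\zeta G'\bar uf$. Then
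\begin{equation}
\label{psi}
\|(1-\nabla^2)\psi\|\le{\cal N}+O(1/\ell)~,\qquad
|\langle u\psi,\Phi_{{\bf y}_0}\rangle|\ge1-\Delta_u{\cal N}-O(1/\ell)~.
\end{equation}
For the first bound, note that $G'\bar uf$ is bounded in $L^2$ and solves $({\bf\Pi}'^2+1)G'\bar uf=\bar uf$ in ${\cal B}$. The interior energy estimate bounds its gradient in $L^2$ on the support of $\zeta$, uniformly in $\ell$. The terms containing ${\bf A}_-$ or derivatives of $\zeta$ are therefore $O(1/\ell)$. The second bound follows from $uG'\bar uf-\Phi_{{\bf y}_0}=(uG'\bar u-G)f$.

Now let $\psi_{\bf y}({\bf x})=\psi({\bf x}-{\bf y}+{\bf y}_0)$ and $I({\bf y})=\langle u\psi_{\bf y},\Phi_{\bf y}\rangle$. By \eqref{far},
\begin{equation}
\nabla_{\bf y}I=i\big[\langle u{\bf\Pi}'\psi_{\bf y},\Phi_{\bf y}\rangle-\langle u\psi_{\bf y},{\bf\Pi}\Phi_{\bf y}\rangle\big]+O(1/\ell)~.
\end{equation}
For a unit vector ${\bf k}$ one has $\sum_\pm(1+|{\bf p}\pm{\bf k}|^2)^2\le8(1+{\bf p}^2)^2$. Combining this with \eqref{boost}, \eqref{Bbound}, \eqref{psi} and the Cauchy-Schwarz inequality gives $|{\bf k}\cdot\nabla_{\bf y}I|\le2\Delta_u{\cal N}^2+O(1/\ell)$. We integrate around the circle, of length $16\pi$, and let $\ell\to\infty$ to obtain
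\begin{equation}
|e^{4\pi i\mu}-1|\,(1-\Delta_u{\cal N})\le32\pi{\cal N}^2\Delta_u~.
\end{equation}
Thus $|\sin2\pi\mu|\le(16\pi{\cal N}^2+{\cal N})\Delta_u\le100\,\Delta_u$ for every $u$, which is \eqref{stability}.

\section{Symmetry breaking by a thin solenoid}

The bound \eqref{stability} is silent when $qg$ is quantized. We now find the leading symmetry breaking at and near these values. Fix an integer $N\ne0$, a constant $K$ and a bounded central potential $V\ge0$. Let ${\bf A}_\epsilon$ be {\it any} real measurable potential which equals ${\bf A}$ outside $T_\epsilon$ and obeys $|q{\bf A}_\epsilon|\le K/\epsilon$ inside. Put $H_\epsilon=({\bf p}-q{\bf A}_\epsilon)^2+V$, and include $V$ in $H_N$ as well. The resolvents of these operators at $-1$ are $G_\epsilon$ and $G_N$, and $G_0=(1-\nabla^2)^{-1}$. For $0<\epsilon<1$ define
\begin{equation}
\delta=2\mu-N~,\qquad\Lambda=\ln(1/\epsilon)~,\qquad h=\delta\coth(\delta\Lambda)~,
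\end{equation}
with $h=1/\Lambda$ at $\delta=0$. Note that $\max(|\delta|,1/\Lambda)\le h\le|\delta|+1/\Lambda$.

Let ${\bf D}$ and ${\bf D}_\epsilon$ be the covariant derivatives belonging to $H_N$ and $H_\epsilon$. Outside the core,
\begin{equation}
{\bf D}_\epsilon={\bf D}-i\delta\,{\bf b}~,\qquad{\bf b}=\frac{1-\cos\theta}{2\rho}\hat{\boldsymbol\varphi}~,\qquad|{\bf b}|\le1/d~.
\end{equation}
For $\|f\|=1$ write $\psi=G_Nf$, $\psi_\epsilon=G_\epsilon f$ and ${\bf j}={\rm Im}(\bar\psi{\bf D}\psi)$. We will show that {\it as $h\to0$, uniformly in $f$ and in the core,}
\begin{equation}
\label{main}
\langle f,(G_N-G_\epsilon)f\rangle=2\pi h\int_S|\psi|^2dz-2\delta\int{\bf b}\cdot{\bf j}\,d^3x+o(h)~.
\end{equation}
The string acts as a repulsive line potential of strength $2\pi h$, together with an Aharonov-Bohm coupling to the current.

We begin with some bounds, in which constants depend only on $N$, $K$ and $V$. Let $Q[w]=\int\big(|{\bf D}w|^2+(1+V)|w|^2\big)$, and define $Q_\epsilon$ in the same way. For bounded real Lipschitz $\eta$, testing the equation for $\psi$ with $\eta^2\psi$ gives
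\begin{equation}
\label{local}
Q[\eta\psi]={\rm Re}\langle\eta^2\psi,f\rangle+\|\psi\nabla\eta\|^2~.
\end{equation}
The diamagnetic inequality \cite{simon} states that $|\psi|$ and $|\psi_\epsilon|$ are at most $G_0|f|$. We apply the Cauchy-Schwarz inequality in momentum space, using $\int d^2k\,(2\pi)^{-2}(k^2+k_z^2+1)^{-2}=1/[4\pi(k_z^2+1)]$. For $w=\psi$ or $\psi_\epsilon$ this gives
\begin{equation}
\label{dia}
|w|^2\le\frac1{8\pi}~,\qquad\int|w(\rho,\varphi,z)|^2dz\le\frac1{4\pi}~,\qquad\|w\|_{T_s}\le Cs~.
\end{equation}
Here a subscript restricts the $L^2$ norm to a region. With $\gamma=1/10$ and $s\le1$ we also have
\begin{equation}
\label{reg}
\|{\bf D}\psi\|_{T_s}\le Cs^\gamma~,\qquad
\left|\int_{z<0}|\psi(s,\varphi,z)|^2dz-\int_S|\psi|^2dz\right|\le Cs^\gamma~.
\end{equation}

To prove \eqref{reg}, use the gauge of $\tilde\psi=e^{-iN\varphi}\psi$ in $z<0$. There the potential is smooth and bounded by $C/r$. Multiply $\tilde\psi$ by a cutoff equal to $1$ for $z<-a$ and to $0$ for $z>-a/2$. The equation for $\psi$ bounds the $W^{2,2}$ norm of the product by $Ca^{-2}$. In each horizontal plane we have the embeddings $W^{1,2}\subset L^4$ and $W^{2,2}\subset C^{1/2}$. They bound the contribution of $z<-a$ to either quantity in \eqref{reg} by $Ca^{-2}s^{1/2}$. For $s\le a$ the rest of $T_s$ lies in $r\le2a$. By \eqref{dia}, and by \eqref{local} with a cutoff on the scale $a$, it contributes at most $Ca^{1/2}$. Taking $a=s^{1/5}$ gives \eqref{reg}.

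Summing \eqref{dia} and \eqref{reg} over dyadic shells in $d$ now gives, for $w=\psi$ or $\psi_\epsilon$,
\begin{equation}
\label{dyadic}
\int_{T_s}\frac{|{\bf D}\psi||w|}{d}\le Cs^\gamma~,\qquad
\int_{T_1}\frac{|{\bf D}\psi||w|}{d}\ln\frac1d\le C~.
\end{equation}
In particular $\int|{\bf b}\cdot{\bf j}|\le C$.

Next we bound the left side of \eqref{main} from above. Put $t=\ln(d/\epsilon)$. Let $\chi=\sinh(\delta t)/\sinh(\delta\Lambda)$ for $0<t<\Lambda$, continued by $0$ inside and by $1$ outside. Here and below, formulas at $\delta=0$ are understood as limits. Then $0\le\partial_t\chi\le h$, so $\eta=1-\chi\le h\ln(1/d)$ on $T_1$. Also
\begin{equation}
\label{sinh}
\int_0^\Lambda\big[(\partial_t\chi)^2+\delta^2\chi^2\big]dt=h~,
\end{equation}
and $\chi$ minimizes this integral for its boundary values. Insert $w=\chi\psi$ in the variational principle $\langle f,G_\epsilon f\rangle=\max_w\big(2{\rm Re}\langle f,w\rangle-Q_\epsilon[w]\big)$. We have $2{\rm Re}\langle f,\chi\psi\rangle-Q[\chi\psi]=\langle f,G_Nf\rangle-Q[\eta\psi]$, so \eqref{local} gives
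\begin{equation}
\label{upper}
\langle f,(G_N-G_\epsilon)f\rangle\le{\rm Re}\langle\eta^2\psi,f\rangle
+\int\big(|\nabla\chi|^2+\delta^2|{\bf b}|^2\chi^2\big)|\psi|^2-2\delta\int\chi^2\,{\bf b}\cdot{\bf j}~.
\end{equation}
The first term is $O(h^2)$ by \eqref{dia}. In the second, the region $z<0$, $\rho<1$ gives at most $2\pi h\int_S|\psi|^2+O(h^2)$, by \eqref{reg} and \eqref{sinh}. The rest of space gives $O(h^2)$, because $\psi$ is bounded and $1/r^2$ is locally integrable. In the third term \eqref{dyadic} lets us replace $\chi^2$ by $1$ with an error $O(h^2)$. This proves the upper half of \eqref{main}.

For the lower half put $s=h^{20}$. Since $\epsilon\le e^{-1/h}$, we have $s>4\epsilon$ for small $h$. Call the region $d>s$ ``out'', and let $v=\psi-\psi_\epsilon$. Define
\begin{equation}
X=\int_{T_s}\big(|{\bf D}_\epsilon\psi_\epsilon|^2+(1+V)|\psi_\epsilon|^2\big)~,\qquad
Y=\int_{out}\big(|{\bf D}_\epsilon\psi_\epsilon-{\bf D}\psi|^2+(1+V)|v|^2\big)~.
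\end{equation}
Test the equation for $\psi$ with $\psi_\epsilon$ times a cutoff which rises linearly from $0$ at $d=s/2$ to $1$ at $d=s$. By \eqref{dia} and \eqref{reg} the terms supported in $T_s$ are $O(s^\gamma)=O(h^2)$. Hence $Q_{out}(\psi,\psi_\epsilon)=\langle f,\psi_\epsilon\rangle+O(h^2)$. Likewise $Q_{out}[\psi]=\langle f,G_Nf\rangle+O(h^2)$. Expanding the squares in $Y$ and using $\langle f,G_\epsilon f\rangle=2{\rm Re}\langle f,\psi_\epsilon\rangle-Q_\epsilon[\psi_\epsilon]$, we find
\begin{equation}
\label{lower}
\langle f,(G_N-G_\epsilon)f\rangle=X+Y-2\delta\int_{out}{\bf b}\cdot{\rm Im}(\bar\psi_\epsilon{\bf D}\psi)+O(h^2)~.
\end{equation}
The upper bound and \eqref{dyadic} then imply $Y=O(h)$.

This has two consequences. First, splitting at $d=h^{1/4}$ gives $\int_{out}|{\bf D}\psi||v|/d\le C(h^{\gamma/4}+h^{1/4})$. The integral in \eqref{lower} is therefore $\int{\bf b}\cdot{\bf j}+o(1)$. Second, the exterior potentials have no $\rho$-component, so $Y$ controls $\partial_\rho v$. The one-dimensional inequality $|v(s)|^2\le C\ln(1/s)\int_s^2(|\partial_\rho v|^2+|v|^2)\rho\,d\rho$ gives $\int_{z<0}dz\int d\varphi\,|v(s,\varphi,z)|^2=O(h\ln\frac1h)$. With \eqref{dia} and \eqref{reg} this yields
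\begin{equation}
\label{trace}
\int_{z<-\sqrt s}dz\int d\varphi\,|\psi_\epsilon(s,\varphi,z)|^2=2\pi\int_S|\psi|^2dz+o(1)~.
\end{equation}

It remains to bound $X$, which we do in each plane $z<-\sqrt s$. There $0\le1+\cos\theta\le s$ for $\rho\le s$. We claim that for small $h$ there is a constant $c_0>0$ such that every function $w$ on such a plane obeys
\begin{equation}
\label{core}
\int_{\rho<2\epsilon}|{\bf D}_{\epsilon\perp}w|^2d^2x\ge c_0\int|w(2\epsilon,\varphi)|^2d\varphi~.
\end{equation}
Suppose this fails, and rescale to the disc of radius $2$. We obtain uniformly bounded potentials ${\bf a}_n$, tending to $N\nabla\varphi$ on $1<\rho<2$. We also obtain functions $w_n$ of unit boundary norm with $\|(\nabla-i{\bf a}_n)w_n\|\to0$. Since $|\nabla|w_n||\le|(\nabla-i{\bf a}_n)w_n|$, the moduli converge in $W^{1,2}$ to a nonzero constant. Along a subsequence $w_n$ converges weakly in $W^{1,2}$ and strongly in $L^2$, while ${\bf a}_n$ converges weak-$*$. The limit solves $\nabla w=i{\bf a}w$ with ${\bf a}$ bounded. It is thus continuous and nowhere zero on the disc, yet it winds $N\ne0$ times on the annulus. This is impossible, which proves \eqref{core}.

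On each circle with $2\epsilon<\rho<s$, the number $\mu(1-\cos\theta)$ is at distance at least $\delta'=\max(0,|\delta|-|\mu|s)$ from the integers. Let $M(t)^2=\int|\psi_\epsilon|^2d\varphi$ at $\rho=se^{t-\Lambda}$. The radius $2\epsilon$ corresponds to $t_0=\ln(2/s)$. A Fourier series in $\varphi$, together with \eqref{core}, gives
\begin{equation}
\label{plane}
\int_{\rho<s}|{\bf D}_{\epsilon\perp}\psi_\epsilon|^2d^2x\ge c_0M(t_0)^2+\int_{t_0}^\Lambda\big[(\partial_tM)^2+\delta'^2M^2\big]dt~.
\end{equation}
Extend $M$ continuously to $[0,t_0]$ as a multiple of $\sinh\delta't$. The added energy is $\delta'\coth(\delta't_0)M(t_0)^2$, which is at most $c_0M(t_0)^2$ for small $h$. By the minimizing property in \eqref{sinh}, the right side of \eqref{plane} is at least
\begin{equation}
\delta'\coth(\delta'\Lambda)\,M(\Lambda)^2\ge(h-|\mu|s)\,M(\Lambda)^2~.
\end{equation}
In the last step we used $|(x\coth x)'|\le1$. Integrating over $z$ and using \eqref{trace} gives $X\ge2\pi h\int_S|\psi|^2-o(h)$. Since $Y\ge0$, this completes the proof of \eqref{main}.

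The result also holds for the regulator \eqref{Areg}. That potential differs from the one with ${\bf A}_\epsilon=0$ in $T_\epsilon$ by a field $\boldsymbol\beta$, supported in $r>\epsilon$, with $|\boldsymbol\beta|\le|g|\epsilon/r^2$. Subtracting the two quadratic forms and using the first bound in \eqref{dia}, the resolvents differ by at most $C\|q\boldsymbol\beta\|=O(\epsilon^{1/2})=o(h)$.

We can now evaluate $\Delta$, taking $V=0$. Define $P$ by $\langle f,Pf\rangle=2\pi\int_S|G_Nf|^2$, and let $P'=U_RPU_R^{-1}$. By \eqref{dia} both lie between $0$ and $1/2$, so $\|P-P'\|\le1/2$. Equation \eqref{main} says that $G_\epsilon=G_N-hP+O(|\delta|)+o(h)$ in norm. Choosing $U=U_R$ gives $\Delta\le h/2+O(|\delta|)+o(h)$.

To see that no other $U=uU_R$ does better, work in the gauge ${\bf A}_-$ in the ball ${\cal B}$. Take a normalized $f\ge0$ of fixed shape about ${\bf c}$, compactly supported off the axis. Testing \eqref{Delta} on $uf$ bounds the norm from below by
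\begin{equation}
\label{test}
\langle f,(G_N-hP')f\rangle-\langle uf,(G_N-hP)uf\rangle+O(|\delta|)+o(h)~,
\end{equation}
with errors independent of $u$ and $\ell$. Applying $H_N+1$ to $\zeta G_0uf$ shows that
\begin{equation}
\label{param}
G_Nuf=\zeta G_0uf+G_Ne~,\qquad\|e\|=O(1/\ell)~,
\end{equation}
uniformly in $u$. The cutoff $\zeta$ vanishes on $RS$. Up to terms which vanish as $\ell\to\infty$, the first two terms of \eqref{test} therefore equal $\langle f,G_0f\rangle-\langle uf,(G_0-hP_0)uf\rangle$, where
\begin{equation}
P_0({\bf x},{\bf x}')=2\pi\int_{-\infty}^\infty G_0({\bf x}-z\hat{\bf z})\,G_0(z\hat{\bf z}-{\bf x}')\,dz~.
\end{equation}
On the support of $f$ this kernel is bounded, while that of $G_0$ is bounded below by a positive constant. For small $h$ the kernel of $G_0-hP_0$ is thus positive there, and its expectation in $uf$ is largest for $u=1$. The two terms are then at least $h\langle f,P_0f\rangle$. Since $P_0$ has a positive kernel, the supremum of $\langle f,P_0f\rangle$ over our functions $f$ is $\|P_0\|$. The momentum integral above \eqref{dia} gives $\|P_0\|=1/2$. We conclude that
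\begin{equation}
\label{sharp}
\Delta=\frac h2+O(|\delta|)+o(h)~,\qquad\mbox{so that}\qquad
\Delta=\frac{1+o(1)}{2\ln(1/\epsilon)}\quad\mbox{for }2qg=N~.
\end{equation}
Equation \eqref{stability} gives $\Delta\ge|\delta|/50$. Combining it with \eqref{sharp}, there are positive constants $C_1$ and $C_2$ such that, for small $h$,
\begin{equation}
\label{twosided}
C_1\Delta\ \le\ |2qg-N|+\frac1{\ln(1/\epsilon)}\ \le\ C_2\Delta~.
\end{equation}
In particular the linear dependence on $\delta$ in \eqref{stability} cannot be improved.

The breaking is also visible in the spectrum. Suppose that $V$ gives $H_N$ an isolated eigenvalue $E$ whose eigenspace is one multiplet $F(r)Y_{\nu jm}$, with $\nu=N/2$. The monopole harmonics \cite{wuyang} are
\begin{equation}
Y_{\nu jm}\propto e^{i(m+\nu)\varphi}(1-\cos\theta)^{\alpha/2}(1+\cos\theta)^{\beta/2}P_n^{(\alpha,\beta)}(\cos\theta)~,
\end{equation}
where $\alpha=|m+\nu|$, $\beta=|m-\nu|$ and $j=n+(\alpha+\beta)/2$. Since \eqref{main} holds in operator norm, first order perturbation theory applies to the bounded operator $G_N$. Both terms in \eqref{main} are axisymmetric. The energy shifts are therefore their values on the normalized states $\psi=FY_{\nu jm}$.

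Only the harmonic with $m=\nu$ is nonzero on the string, where $|Y|^2=(2j+1)/4\pi$. For the current term we have
\begin{equation}
-2{\bf b}\cdot{\bf j}=-\frac{|\psi|^2}{r^2}\left(\nu+\frac{m-\nu}{1+\cos\theta}\right)~,\qquad
\left\langle\frac1{1+\cos\theta}\right\rangle=\frac{2n+\alpha+\beta+1}{2\beta}\quad(\beta>0)~.
\end{equation}
The second formula is a standard Jacobi integral \cite{gr}. The multiplet thus splits according to
\begin{equation}
\label{split}
E_m-E=\langle r^{-2}\rangle\left[\left(j+\tfrac12\right)\sigma_m-\nu\delta\right]+o(h)~,\qquad
\sigma_m=\begin{cases}\delta~,&m<\nu~,\\ \delta\coth(\delta\Lambda)~,&m=\nu~,\\ -\delta~,&m>\nu~.\end{cases}
\end{equation}
At exact quantization just one state of the multiplet moves at leading order. It rises by $(j+\frac12)\langle r^{-2}\rangle/\ln(1/\epsilon)$, whatever the profile of the solenoid.

\section{Dirac versus 't Hooft-Polyakov monopoles with spin}

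The definition \eqref{Delta} extends to fields with several components by letting $u({\bf x})$ be a unitary matrix. The 't Hooft-Polyakov background is invariant under a rotation combined with an isospin rotation, so it has $\Delta=0$ at every core size. For a spinless charge, \eqref{sharp} shows that a quantized Dirac string approaches this value. We now show that spin changes the conclusion. Let ${\bf A}_\epsilon$ be bounded and equal to ${\bf A}$ outside $T_\epsilon$, and take the Pauli Hamiltonian
\begin{equation}
H_\epsilon={\cal D}_\epsilon^2~,\qquad{\cal D}_\epsilon=\boldsymbol\sigma\cdot({\bf p}-q{\bf A}_\epsilon)~.
\end{equation}

Consider first a solenoid with a fixed profile, ${\bf A}_\epsilon=\omega(\rho/\epsilon){\bf A}$ for $z<-1$. Here $|\omega(x)|\le Cx$, and $\omega(x)=1$ for $x>1$. Then {\it for every $|qg|\ge1/2$, quantized or not,}
\begin{equation}
\label{maximal}
\lim_{\epsilon\to0}\Delta=1~.
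\end{equation}
The proof uses the Aharonov-Casher zero mode \cite{ac}. A related failure of norm convergence for planar Dirac operators at unit flux was shown in \cite{pss}. Put
\begin{equation}
f\propto\Omega(\rho)\,\zeta_1({\bf x}-{\bf c})\,\xi~,\qquad
\Omega(\rho)=\exp\left(-2|\mu|\int_\epsilon^\rho\omega(x/\epsilon)\frac{dx}x\right)~,
\end{equation}
where $\|f\|=1$, $\sigma_z\xi={\rm sgn}(\mu)\xi$, and $\zeta_1$ is smooth, real and compactly supported. As $\ell\to\infty$, $q{\bf A}_\epsilon$ tends uniformly on this support to $2\mu\omega\hat{\boldsymbol\varphi}/\rho$. The corresponding Dirac operator annihilates $\Omega\xi$. Hence
\begin{equation}
\label{ratio}
\lim_{\ell\to\infty}\|{\cal D}_\epsilon f\|^2=\frac{\int\Omega^2|\nabla\zeta_1|^2d^3x}{\int\Omega^2\zeta_1^2\,d^3x}~.
\end{equation}
Outside the core $\Omega^2\propto\rho^{-4|\mu|}$, which is not integrable at the origin of the plane. As $\epsilon\to0$ the weight therefore concentrates on the axis. The ratio \eqref{ratio} tends to $\int|\nabla\zeta_1|^2dz/\int\zeta_1^2dz$, taken along the axis, and this is arbitrarily small for slowly varying $\zeta_1$. By Jensen's inequality $\langle f,G_\epsilon f\rangle\ge(1+\|{\cal D}_\epsilon f\|^2)^{-1}$, which is then arbitrarily close to $1$.

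The rotated Hamiltonian has no string in ${\cal B}$. The argument for \eqref{param} therefore gives $\langle f,UG_\epsilon U^{-1}f\rangle\le\langle|f|,G_0|f|\rangle+O(1/\ell)$ for every $U$. Relative to ${\bf c}$, the function $|f|$ has fixed compact support and tends weakly to zero as $\epsilon\to0$. Since $G_0$ is locally compact, $\langle|f|,G_0|f|\rangle\to0$. This proves \eqref{maximal}.

One might think that states on the string are never populated from outside. The following result shows that they are, and it needs no assumption on the profile. Let $2\mu=N\neq0$, and let $\Xi$ be a normalized spinor harmonic with the lowest angular momentum, $j=|\mu|-\frac12$. Take a normalized $F\in L^2(0,\infty)$ and extend it by zero to $r<0$. Let $F_t=e^{it\partial_r^2}F$ be its free evolution on the {\it whole} line. Then {\it for every family of bounded cores and every time $t$,}
\begin{equation}
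\label{absorb}
\lim_{\epsilon\to0}e^{-itH_\epsilon}\frac{F(r)}r\,\Xi=\frac{F_t(r)}r\,\Xi
\end{equation}
{\it weakly in $L^2(\mathbb R^3)$, and in norm on each compact set disjoint from $S$. The missing probability, $\int_{-\infty}^0|F_t|^2dr$, concentrates on $S$.}

To prove this, let ${\cal D}$ be the closure of $\boldsymbol\sigma\cdot{\bf\Pi}$ on smooth spinors compactly supported off $S$. By the logarithmic cutoff, it is also the closure on sections supported away from the origin. We use the partial wave decomposition of Kazama, Yang and Goldhaber \cite{kyg}. For $j\ge|\mu|+\frac12$ it gives radial Dirac operators with centrifugal parameter $[(j+\frac12)^2-\mu^2]^{1/2}\ge\sqrt2$, and these are essentially self-adjoint. For $j=|\mu|-\frac12$ it gives $|N|$ copies of $-i\,{\rm sgn}(\mu)\partial_r$, acting on $F$ with $F(0)=0$.

Let $\tilde{\cal D}$ be the self-adjoint operator obtained by extending these $|N|$ half-lines to whole lines. For ${\rm sgn}(\mu)\,{\rm Im}\,\lambda>0$ the resolvent on each line integrates from smaller to larger $r$. Hence ${\cal D}-\lambda$ maps onto $L^2(\mathbb R^3;\mathbb C^2)$, and its inverse is the restriction of $(\tilde{\cal D}-\lambda)^{-1}$. For smooth $\Phi$ compactly supported off $S$, and for small $\epsilon$,
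\begin{equation}
({\cal D}_\epsilon-\lambda)^{-1}({\cal D}-\lambda)\Phi=\Phi~.
\end{equation}
The vectors $({\cal D}-\lambda)\Phi$ are dense, so $({\cal D}_\epsilon-\lambda)^{-1}\Psi\to(\tilde{\cal D}-\lambda)^{-1}\Psi$ for every $\Psi\in L^2(\mathbb R^3;\mathbb C^2)$. The spectral measures of $\Psi$ all have the same mass, and their Stieltjes transforms converge on a half-plane. They therefore converge against bounded continuous functions. Taking the function $x\mapsto e^{-itx^2}$ and polarizing gives the weak limit in \eqref{absorb}.

For smooth initial data compactly supported off $S$, the norm of ${\cal D}_\epsilon\Psi(t)$ is bounded independently of $t$ and $\epsilon$. Ellipticity and Rellich's theorem then give norm convergence on compact sets off $S$. For a real cutoff $\eta$ one also has $|\partial_t\langle\Psi,\eta\Psi\rangle|\le2\|\nabla\eta\|_\infty\|{\cal D}_\epsilon\Psi\|\|\Psi\|$, so no probability escapes to infinity in finite time. Both statements extend to all initial data by density, which completes the proof. The field $\boldsymbol\beta$ tends to zero locally in each limit used in this section, so both results also apply to \eqref{Areg}.

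An incoming packet in the lowest partial wave is thus not reflected at all. The limiting evolution is not unitary on the physical space. It follows that none of the self-adjoint Pauli Hamiltonians for a point monopole \cite{karat} is a limit of these solenoids.

\section{Summary and conclusions}

We have determined how far a Dirac string breaks rotational symmetry. The gauge variant operator of \cite{dhs} is ${\bf x}\times{\bf p}$, which is not conserved and cannot rule out the monopole. A test based on the Hamiltonian gives a stronger form of the angular momentum argument. A single rotation which moves the string forces both the Dirac condition and regular behavior on the string. An approximate symmetry forces approximate quantization through \eqref{stability}, for any structure of the core.

For a spinless charge and quantized $qg$, the symmetry is restored as the solenoid shrinks, at the universal rate \eqref{sharp}. The expansion \eqref{main} and the splitting \eqref{split} describe finite thickness and imperfect quantization together. For a Pauli particle the breaking becomes maximal, and the string absorbs the lowest partial wave. The claim of \cite{gs} that a regulated string does not describe a true monopole therefore fails for the dynamics of a spinless charge in the thin limit, but it holds for spin one-half. Neither result makes the Wu-Yang monopole inconsistent.

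We have treated a nonrelativistic charge in the static field of a straight string. The constant $1/100$ is not optimized. The results with spin assume a gyromagnetic ratio of exactly two and no additional interaction in the core. An anomalous moment, the recoil of the string and the quantized electromagnetic field are not covered.

\end{document}
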